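\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\WW}{{\mathscr W}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\bQ}{{\boldsymbol Q}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bI}{{\boldsymbol I}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bmm}{{\boldsymbol m}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\sx}{{\mathsf x}}
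\newcommand{\sC}{{\mathsf C}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\hV}{{\widehat V}}
\newcommand{\dd}{{\textup d}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\newcommand{\ep}{\mathop{\rm ep}\nolimits}
\newcommand{\lip}{\mathop{\rm lip}\nolimits}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem*{mtc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Gibbs property and Gallavotti--Cohen principle\\ for a particle in the 2D Navier--Stokes flow\\ with smooth degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a particle carried by the 2D Navier--Stokes flow on the torus. The viscosity is arbitrary, and the force is white in time, smooth in space, and may act on only four Fourier modes. We prove that the positions of the particle at equally spaced times form a Gibbs state with an exponentially decaying interaction. It follows that their entropy production obeys the law of large numbers and a global large deviation principle (LDP), with the Gallavotti--Cohen symmetry and a real-analytic pressure. We also find an algebraic obstruction to the reversibility of the motion, which does not depend on the viscosity. It shows that the entropy production rate is strictly positive for small sampling times, both for the standard four-mode force with any amplitudes and for a generic force.
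\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\label{s0}
Let $\T^2=\R^2/2\pi\Z^2$. We consider the Navier--Stokes system in the vorticity form, together with the equation for a particle carried by the fluid:
\begin{align}
\dd\omega+(u\cdot\nabla\omega-\nu\Delta\omega)\,\dd t&=\Delta\,\dd\zeta,\qquad u=\nabla^\perp\Delta^{-1}\omega,\label{ns}\\
\dot y&=u(t,y).\label{ode}
\end{align}
Here $\nu>0$, $\nabla^\perp=(-\p_2,\p_1)$, all fields have zero mean on~$\T^2$, and the stream function~$\zeta$ of the force is a Wiener process with covariance
$$
\E\,\zeta(t,x)\zeta(t',x')=(t\wedge t')\sum_{k\in\Z^2\setminus\{0\}}c_k\,e^{ik\cdot(x-x')},\qquad c_k=c_{-k}\ge0 .
$$
Let $K=\{k:c_k>0\}$ be the set of forced modes. Our only assumption is the following one.
\begin{itemize}
\item[\bf(H)]
{\sl The amplitudes~$c_k$ decay faster than any power of~$|k|$. The set~$K$ generates the group~$\Z^2$ and contains two vectors of different lengths.}
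\end{itemize}
The standard example is
\begin{equation}\label{four}
K=\{\pm(1,0),\pm(1,1)\}.
\end{equation}
We fix a stationary measure~$\mu$ of~\eqref{ns}; for finite~$K$, it is unique by the theorem of Hairer and Mattingly~\cite{HM-2006}. The flow of~\eqref{ode} preserves the normalised Lebesgue measure~$\dd y$, so that $\mu\otimes\dd y$ is stationary for the pair~$(\omega,y)$.

The Gallavotti--Cohen principle~\cite{GC-1995,kurchan-1998,LS-1999} is a symmetry of the large deviations of the entropy production, that is, of the logarithm of the likelihood ratio between a trajectory and its time reversal; see~\cite{CJPS-2026} for a survey. Jak\v si\'c, Nersesyan, Pillet, and Shirikyan~\cite{JNPS-2015} established it for the Burgers equation and for reaction--diffusion systems driven by spatially rough kicks. They named the Navier--Stokes system and smooth noises among the cases that their method does not reach. For a smooth noise the difficulty starts with the definition, because the laws of the forward and backward evolutions of the whole field are typically mutually singular.

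In~\cite{JNPS-2021}, the same authors proposed to measure the entropy production of a fluid through the motion of a particle. Fix a sampling time $\tau>0$ and put $y_n=y(n\tau)$. If $(y_1,\dots,y_n)$ has a positive density~$\rho_n$ in the stationary regime, then the entropy production in $n$~steps is
\begin{equation}\label{sigman}
\sigma_n=\log\frac{\rho_n(y_1,\dots,y_n)}{\rho_n(y_n,\dots,y_1)}.
\end{equation}
For a bounded force acting on all Fourier modes, they proved the level-$3$ LDP and, when the force is large, the bound $|\sigma_n|\le Cn$. They left four steps of their programme open: the level-$3$ fluctuation relation, the law of large numbers for~$\sigma_n$, the strict positivity of its limit, and the LDP for~$\sigma_n$. In this paper we treat these four problems for the model \eqref{ns},~\eqref{ode}.

The sequence~$\{y_n\}$ is not Markovian, since the fluid remembers the past of the particle. Our first result says that this memory is short.

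\begin{mta}
Let~{\rm(H)} hold and let $\nu,\tau>0$ be arbitrary. Then the densities~$\rho_n$ exist, and there are Lipschitz functions $\varPhi_n:(\T^2)^n\to\R$ and numbers $C,\gamma>0$ such that
\begin{equation}\label{gibbs}
\rho_n(y_1,\dots,y_n)=\exp\sum_{1\le i<j\le n}\varPhi_{j-i+1}(y_i,\dots,y_j),\qquad \|\varPhi_n\|_\infty\le Ce^{-\gamma n}.
\end{equation}
Moreover, the conditional law of~$\omega(n\tau)$ given $y_0,\dots,y_n$ forgets the initial vorticity exponentially fast, uniformly in the values of $y_0,\dots,y_n$.
\end{mta}

The last assertion is made precise in Theorem~\ref{t-memory}. Gallavotti and Cohen derived their symmetry from the hypothesis that a chaotic system is coded by a short-range Gibbs state; see also~\cite{maes-1999}. Theorem~A proves this property for the particle, and the fluctuation theory follows from it.

\begin{mtb}
Under the hypotheses of Theorem~A, the following assertions hold in the stationary regime and for any initial point in $H^6\times\T^2$, with limits and rate functions that do not depend on this choice.
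\begin{itemize}
\item[\rm(i)] The sequence~$\{y_n\}$ satisfies the level-$3$ LDP and the level-$3$ fluctuation relation~\eqref{fr3}.
\item[\rm(ii)] Almost surely, $n^{-1}\sigma_n$ converges to a finite number $\ep(\tau)\ge0$.
\item[\rm(iii)] The random variables $n^{-1}\sigma_n$ satisfy the LDP on~$\R$ with a good convex rate function~$I$, which vanishes only at~$\ep(\tau)$, and
\begin{equation}\label{gc}
I(-r)=I(r)+r\quad\mbox{for all $r\in\R$}.
\end{equation}
The pressure $e(\alpha)=\lim_n n^{-1}\log\E\,e^{-\alpha\sigma_n}$ is real-analytic on~$\R$ and satisfies $e(\alpha)=e(1-\alpha)$.
\end{itemize}
\end{mtb}

Relation~\eqref{gc} has content only if $\ep(\tau)>0$, and this is a property of the nonlinear term. Indeed, if all the forced modes lie on one circle, then~\eqref{ns} has a stationary Ornstein--Uhlenbeck solution, and the motion of a particle in that field is reversible. Let us say that a force is {\it irreversible\/} if, for every $\nu>0$, there is $\tau_0>0$ such that $\ep(\tau)>0$ for $0<\tau\le\tau_0$.

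\begin{mtc}
{\rm(i)} The four-mode force~\eqref{four} is irreversible for all amplitudes.

{\rm(ii)} For any~$K$ satisfying~{\rm(H)}, the force is irreversible unless the explicit cubic form~\eqref{theta} vanishes at $(c_k)_{k\in K}$. This form is not identically zero.

{\rm(iii)} The isotropic force acting on the eight modes with $|k|^2\in\{1,2\}$ is irreversible for all but at most three values of the ratio of its two amplitudes.
\end{mtc}

Thus, a single particle detects the arrow of time at any Reynolds number, although the flow is statistically homogeneous and has no mean current. As was pointed out in~\cite{FXP-2012}, the increments of the particle's velocity cannot do this. An asymmetry of the increments of its energy was later found in experiments and simulations~\cite{XPF-2014}. We know of no earlier proof of single-particle irreversibility for the Navier--Stokes system.

Let us describe the proofs and their relation to earlier work. The densities~$\rho_n$ are given by products of operators obtained by conditioning the dynamics on the {\it exact\/} position of the particle. We show that these operators satisfy a Doeblin--Fortet inequality with an arbitrarily small constant, and that this inequality and irreducibility force {\it every\/} such product to lose memory exponentially fast. An arbitrarily strong contraction was used to study the powers of one Feynman--Kac operator in~\cite{JNPS-cpam} and, for a degenerate white noise, in~\cite{NPX-2023}. The stability of the filter for the Navier--Stokes system was proved in~\cite{TvH-2014} for noisy observations and typical observation sequences; large deviations require a bound for all sequences. The ergodic and chaotic properties of the pair $(\omega,y)$ were studied in~\cite{KPS-2013,BBP-2022,NZZ-2024,CR-2024}. In particular, the non-degeneracy of its Malliavin matrix for a four-mode force, and weights similar to ours, appear in~\cite{CR-2024}. We need only a qualitative form of that non-degeneracy, which we prove along the lines of~\cite{MP-2006,KNS-2020} and combine with the approximate integration by parts of~\cite{HM-2006}.

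The proof of Theorem~C has to get round the fact that~$\mu$ is not known explicitly. We consider the Lie algebra generated by the generator of the process and the velocity of the particle, an analogue of the estimation algebra of filtering theory~\cite{BC-1980}. Some of its elements are odd under time reversal and turn out to be affine functions of the field, so that their mean values can be computed exactly. For instance, a time-odd combination of sixth-order derivatives of the four-point correlation function of~$\dot y$ equals~$\nu$ times the form~\eqref{theta}.

Our results have two limitations. First, we use unbounded controls, so that the bounded force of~\cite{JNPS-2021} is not covered. Second, while Theorems~A and~B hold for all $\nu$, $\tau$, and~$c_k$, positivity is proved only for small~$\tau$ and, in general, outside an algebraic set of amplitudes. We do not know whether these exceptions really occur.

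\smallskip
Section~\ref{s1} contains the statements of four abstract theorems. In Section~\ref{s2}, we apply them to \eqref{ns},~\eqref{ode} and derive Theorems~A--C. The abstract theorems are proved in Sections~\ref{s3} and~\ref{s4}. The Appendix contains the pathwise estimates for the Navier--Stokes system and the statements of the known results that we use.

\subsection*{Notation}
$H^n$ is the Sobolev space of real functions on~$\T^2$ with zero mean, endowed with the norm $\|\omega\|_n=\|(-\Delta)^{n/2}\omega\|$, where~$\|\cdot\|$ is the $L^2$~norm. We put $H^\infty=\bigcap_nH^n$.

\smallskip\noindent
We write $e_k=e^{ik\cdot x}$, $k^\perp=(-k_2,k_1)$, $k\times l=k^\perp\cdot l$, and
$$
\sU\omega=\nabla^\perp\Delta^{-1}\omega,\qquad B(\omega,\xi)=\sU\omega\cdot\nabla\xi+\sU\xi\cdot\nabla\omega .
$$
Note that $\|B(\omega,\xi)\|_{n-1}\le C_n\|\omega\|_n\|\xi\|_n$ for $n\ge2$.

\smallskip\noindent
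$\lambda(f)$ is the integral of~$f$ against a measure~$\lambda$. A kernel~$L$ acts on functions and measures by $f\mapsto Lf$ and $\lambda\mapsto\lambda L$. The relative entropy $\Ent(\cdot\,|\,\cdot)$ is non-negative.

\smallskip\noindent
$\lip f(w)$ is the limit, as $r\to0$, of the Lipschitz constant of~$f$ on the ball of radius~$r$ about~$w$. Given a weight $V\ge1$, we set
$$
|f|_V=\sup\frac{|f|}{V},\qquad \|f\|_V=|f|_V+|\lip f|_V .
$$
The letters $C$ and~$c$ stand for positive constants that may change from line to line.

\section{Main results}
\label{s1}

\subsection{The model}
\label{s1.1}
Let $E$ be a separable Hilbert space and let $E_1$ be a Hilbert space compactly embedded in~$E$. We fix a continuous function $V:E\to[1,\infty)$ that is bounded on balls and tends to infinity at infinity, and put
$$
\hV(w)=V(w)\bigl(1+\|w\|_{E_1}\bigr),
$$
with $\hV=+\infty$ outside~$E_1$. Let $(Y,d)$ be a compact metric space with a probability measure~$\dd y$ of full support. We consider a Markov chain $(w_n,y_n)$ in $E\times Y$ whose transition function has the form
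\begin{equation}\label{trans}
P\bigl((w,p),\dd w'\,\dd q\bigr)=L_{pq}(w,\dd w')\,\dd q ,
\end{equation}
where $L_{pq}$, $p,q\in Y$, are finite positive kernels on~$E$. We assume that it has a stationary measure $\mu\otimes\dd y$ with $\mu(V)<\infty$, and that the following conditions hold, with constants independent of the points of~$Y$.

\medskip
{\bf(A) Compactness.} {\sl We have $L_{pq}\hV\le CV$.}

\smallskip
{\bf(B) Smoothing.} {\sl For any $\e>0$ there is $C_\e$ such that, if $\|f\|_V<\infty$, then}
$$
\|L_{pq}f\|_V\le\e\|f\|_V+C_\e|f|_{\hV}.
$$

{\bf(C) Irreducibility.} {\sl For any ball $D\subset E$ and any non-empty open set $G\subset E$, there is $c>0$ such that $L_{pq}(w,G)\ge c$ for $w\in D$.}

\smallskip
{\bf(D) Regularity.} {\sl We have $|L_{pq}f-L_{p'q'}f|_V\le C\bigl(d(p,p')+d(q,q')\bigr)\|f\|_V$.}

\subsection{Loss of memory and Gibbs property}
\label{s1.2}
Let $L_1,L_2,\dots$ be an arbitrary sequence of kernels from the family~$\{L_{pq}\}$. For a probability measure~$\lambda$ on~$E$, we set
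$$
Z_n(\lambda)=\lambda(L_1\cdots L_n1),\qquad \lambda_n=Z_n(\lambda)^{-1}\lambda L_1\cdots L_n .
$$
If $L_j=L_{y_{j-1}y_j}$ and the chain starts from $\lambda\otimes\delta_{y_0}$, then~$\lambda_n$ is the conditional law of~$w_n$ given $y_1,\dots,y_n$.

\begin{theorem}\label{t-memory}
Let {\rm(A)--(C)} hold. Then for any $R\ge1$ there are $C,\gamma>0$ such that, for any sequence~$\{L_j\}$, any probability measures with $\lambda(V),\lambda'(V)\le R$, and any $n\ge0$,
\begin{gather}
C^{-1}\le\frac{Z_{n+1}(\lambda)}{Z_n(\lambda)}\le C,\qquad C^{-1}\le\frac{Z_n(\lambda')}{Z_n(\lambda)}\le C,\label{harnack}\\
|\lambda_n(f)-\lambda_n'(f)|\le Ce^{-\gamma n}\|f\|_V.\label{forget}
\end{gather}
\end{theorem}

We endow $\bY=Y^\N$ with the metric $\sum_n2^{-n}d(y_n,y_n')$ and denote by~$\vartheta$ the shift. Let~$\bP$ be the law of $\by=(y_1,y_2,\dots)$ in the stationary regime, and let $\bP_{w,p}$ be its law for the initial point~$(w,p)$. By~\eqref{trans}, the marginals of~$\bP$ have the densities
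\begin{equation}\label{rho}
\rho_n(y_1,\dots,y_n)=\mu(L_{y_1y_2}\cdots L_{y_{n-1}y_n}1).
\end{equation}

\begin{theorem}\label{t-gibbs}
Let {\rm(A)--(D)} hold. Then the densities~\eqref{rho} have the form~\eqref{gibbs}, and the Lipschitz constant of~$\varPhi_n$ is at most~$C^n$. Moreover, for any $(w,p)\in E\times Y$ there is $C'>0$ such that $\bP/C'\le\bP_{w,p}\le C'\bP$.
\end{theorem}

\subsection{Fluctuation relations}
\label{s1.3}
We define~$\sigma_n$ by~\eqref{sigman} and introduce the potential and the entropy production functional:
$$
\varphi(\by)=\sum_{n\ge2}\varPhi_n(y_1,\dots,y_n),\qquad
\sigma(\by)=\varphi(\by)-\sum_{n\ge2}\varPhi_n(y_n,\dots,y_1).
$$
Let $\bpi_n=n^{-1}\sum_{j=0}^{n-1}\delta_{\vartheta^j\by}$ be the empirical measures. The {\it level-$3$ LDP\/} is the LDP for~$\bpi_n$ in the weak topology. For a shift-invariant probability measure~$\bQ$ on~$\bY$, we denote by~$\widehat\bQ$ its time reversal: the law of $(y_1,\dots,y_n)$ under~$\widehat\bQ$ is that of $(y_n,\dots,y_1)$ under~$\bQ$.

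\begin{theorem}\label{t-ft}
Let {\rm(A)--(D)} hold. Then $\sigma$ is H\"older continuous, and the following assertions are true under~$\bP$ and under each~$\bP_{w,p}$.
\begin{itemize}
\item[\rm(i)] The level-$3$ LDP holds with a good rate function~$\bI$, which is infinite on non-invariant measures. For invariant measures,
\begin{equation}\label{fr3}
\bI(\widehat\bQ)=\bI(\bQ)+\bQ(\sigma).
\end{equation}
\item[\rm(ii)] Almost surely, $n^{-1}\sigma_n\to\ep:=\bP(\sigma)\ge0$. Moreover, $\ep=0$ if and only if $\widehat\bP=\bP$.
\item[\rm(iii)] Assertion~{\rm(iii)} of Theorem~B holds with $I(r)=\inf\{\bI(\bQ):\bQ(\sigma)=r\}$.
\end{itemize}
\end{theorem}

\subsection{An obstruction to reversibility}
\label{s1.4}
Our last abstract result concerns a stationary solution, with values in~$H^\infty$, of an equation
\begin{equation}\label{quad}
\dd\psi=\bigl(-\Lambda\psi+\tfrac12Q(\psi,\psi)\bigr)\dd t+\dd\zeta .
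\end{equation}
Here $\Lambda$ is a continuous linear operator in~$H^\infty$, $Q$ is a continuous symmetric bilinear one, and~$\zeta$ is a Wiener process in~$H^\infty$. The covariance of~$\zeta$ is the map~$\sC$ from continuous linear forms on~$H^\infty$ to~$H^\infty$ defined by $\ell'(\sC\ell)=\E\,\ell(\zeta(1))\ell'(\zeta(1))$. We assume that
\begin{equation}\label{quadhyp}
\sC(\ell\Lambda)=\Lambda\sC\ell,\qquad \E\,\psi(t)=0,\qquad \E\|\psi(t)\|_n^r<\infty\quad\mbox{for all $\ell,n,r$}.
\end{equation}
On linear forms we define a bracket and a cubic form:
\begin{equation}\label{bracket}
\{\ell,\ell'\}=\ell'Q(\sC\ell,\cdot)-\ell Q(\sC\ell',\cdot),\qquad \TT(\ell)=\ell\Lambda Q(\sC\ell,\sC\ell).
\end{equation}

\begin{theorem}\label{t-obstruction}
Let $v=(v_1,\dots,v_d)$ be continuous linear forms. Suppose that, for any $t_0>0$, the processes $v(\psi(t))$ and $-v(\psi(t_0-t))$, $0\le t\le t_0$, have the same law. Then $\TT$ vanishes on the smallest vector space~$\OO$ that contains $v_1,\dots,v_d$ and is closed under the bracket.
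\end{theorem}

When~$\sC$ is invertible, the linear part of~\eqref{quad} is formally in equilibrium with the density $\exp(-(\sC^{-1}\Lambda\psi)(\psi))$, and $\TT(\ell)$ is the rate at which the nonlinear term changes the quadratic form in the exponent at the state~$\sC\ell$. Thus, the theorem says that this entropy flux vanishes on all the states that the observation can detect.

\section{Application to the Navier--Stokes system}
\label{s2}
In Sections~\ref{s2.1}--\ref{s2.4}, we check that the chain $(\omega(n\tau),y(n\tau))$ fits the setting of Section~\ref{s1.1}, with $E=H^6$, $E_1=H^7$, and $Y=\T^2$. Theorems~A and~B then follow from Theorems~\ref{t-memory}--\ref{t-ft}. Theorem~C is proved in Section~\ref{s2.5}.

We put $T=\tau/3$. The first third of the sampling interval will provide compactness, the second will provide smoothing, and the last will be used for conditioning. All constants may depend on $\nu$, $\tau$, and~$c_k$.

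\subsection{The resolving operator}
\label{s2.1}
Let $\WW$ be the space of continuous functions $W:[0,T]\to H^9$ such that $W(0)=0$ and
$$
\|W\|_\WW^4=\int_0^T\!\!\int_0^T\frac{\|W(t)-W(r)\|_9^4}{|t-r|^{5/2}}\,\dd t\,\dd r<\infty .
$$
This separable Banach space is embedded in $C([0,T],H^9)$, and we use it because $\|W\|_\WW^4$ is a smooth function. The law of $W=\Delta\zeta$ is a Gaussian measure on~$\WW$. We denote by~$\HH$ its Cameron--Martin space and by $\RR:\WW^*\to\HH$ its covariance operator; see~\cite{bogachev1998}. By a {\it control\/} we mean a Lipschitz function~$h$ of time, with $h(0)=0$, whose values are real trigonometric polynomials with frequencies in a finite subset of~$K$. Controls belong to~$\HH$.

Let $X=H^6\times\T^2$. For $\sx=(\omega_0,p)\in X$ and $W\in\WW$, we denote by $(\omega,y)$ the pathwise solution of \eqref{ns},~\eqref{ode}, and set
$$
S(\sx,W)=(\omega_T,y_T):=(\omega(T),y(T)),\qquad
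\EE=\|\omega_0\|^2+\int_0^T\|\omega\|_1^2\,\dd t+\bigl(1+\|W\|_\WW^4\bigr)^{1/2}.
$$
The next two lemmas are proved in Section~\ref{s5.1}.

\begin{lemma}\label{l-apriori}
There is $N\ge1$ such that
$$
\sup_{0\le t\le T}\|\omega(t)\|_6\le\|\omega_0\|_6+C\EE^N,\qquad \sup_{T/2\le t\le T}\|\omega(t)\|_7\le C\EE^N .
$$
\end{lemma}

Let $\varPsi(\omega)=\|\omega\|^2+\|\omega\|_6^{1/(2N)}$. We say that a function $Z(\sx,W)$ is {\it tame\/} if, for any $\e>0$, its norm does not exceed $C_\e\exp(\e\EE+\e\varPsi(\omega_0))$. Sums and products of tame functions are tame.

\begin{lemma}\label{l-tame}
The maps $S$ and~$\EE$ are of class~$C^5$ on $X\times\WW$, and their derivatives of orders $1,\dots,5$ are tame. The norm of $D_\sx\omega_T$ as an operator with range in~$H^7$ is also tame.
\end{lemma}

The derivative $(\xi,z)$ of $(\omega,y)$ along a control~$h$ solves the equations
\begin{equation}\label{lin}
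\p_t\xi=\nu\Delta\xi-B(\omega,\xi)+\p_th,\qquad \dot z=(z\cdot\nabla)u(t,y)+(\sU\xi)(t,y),
\end{equation}
with zero initial data. We now take $\eta_0$ from Proposition~\ref{p-moments} and set
$$
\eta=\eta_0/4,\qquad V=e^{\eta\varPsi},\qquad\theta=\tfrac12(1+e^{-\nu T})<1 .
$$
We regard $V$ also as a function on~$X$. By Lemma~\ref{l-apriori}, $\hV(\omega_T)$ is the product of $\exp(\eta\|\omega_T\|^2)$ and a tame function. Proposition~\ref{p-moments} and Fernique's theorem show that $\E\,e^{\e\EE}\le C\exp(C\e\|\omega_0\|^2)$ for small~$\e$. Hence, by H\"older's inequality,
\begin{equation}\label{moment}
\bigl(\E\,|\hV(\omega_T)Z|^2\bigr)^{1/2}\le C_ZV(\sx)^\theta\quad\mbox{for any tame $Z$}.
\end{equation}
This bound provides the uniform integrability needed to differentiate the expectations below with respect to~$\sx$.

Let $\PPPP_t$ be the Markov semigroup of $(\omega,y)$. It follows from~\eqref{moment} that
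\begin{equation}\label{crude}
\PPPP_T\hV\le CV^\theta,\qquad \lip(\PPPP_Tf)\le C\|f\|_VV^\theta .
\end{equation}
The first inequality is a Lyapunov condition, and it implies that $\mu(V)<\infty$. In the second one, and in similar estimates below, it suffices to consider smooth bounded functions with bounded derivatives. Indeed, the projections to finitely many Fourier modes do not increase~$V$. Composing~$f$ with them, cutting off, and mollifying, we obtain such functions $f_n$ with $f_n\to f$ pointwise, $|f_n|_V\le2|f|_V$, and $\|f_n\|_V\le2\|f\|_V$.

\subsection{Conditioning on the position of the particle}
\label{s2.2}
Let $M$ be the Malliavin matrix of~$y_T$, that is, the $2\times2$ matrix with entries $M_{ij}=\langle D_Wy_T^i,\RR D_Wy_T^j\rangle$.

\begin{lemma}\label{l-malliavin}
The matrix $M$ is invertible for all $(\sx,W)$, and $M^{-1}$ is tame.
\end{lemma}

\begin{proof}
Let $A=1+\sup_t\|\omega(t)\|_6$, and fix two non-collinear vectors $k,l\in K$. Given a unit vector $a\in\R^2$, we can find a trigonometric polynomial~$g$ with frequencies $\pm k,\pm l$ and uniformly bounded coefficients such that $(\sU g)(y_T)=a$. Consider~\eqref{lin} with $h(t)=(t-T+\delta)^+g$, where $\delta\le T\wedge A^{-2}$. The solution vanishes for $t\le T-\delta$. The energy inequality
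$$
\p_t\|\xi\|_4^2\le CA^2\|\xi\|_4^2+C\|\xi\|_4
$$
gives $\|\xi\|_4\le C\delta$, and then the first equation in~\eqref{lin} gives $\|\xi-h\|_2\le CA\delta^2$. Since $|y(t)-y_T|\le CA\delta$ on $[T-\delta,T]$, the second equation shows that
$$
z(T)=\tfrac12\delta^2a+O(A\delta^3).
$$
We take $\delta=cA^{-2}$ with a small~$c$. As $\|h\|_\HH^2\le C\delta$, we obtain
$$
Ma\cdot a\ge\frac{(a\cdot z(T))^2}{\|h\|_\HH^2}\ge cA^{-6}.
$$
It remains to note that~$A$ is tame.
\end{proof}

\begin{proposition}\label{p-kernel}
There are finite kernels $\KK_q(\sx,\dd\omega)$ from~$X$ to~$H^6$, $q\in\T^2$, such that the law of $S(\sx,W)$ is $\KK_q(\sx,\dd\omega)\,\dd q$ and
\begin{equation}\label{Kq}
\KK_q\hV\le CV,\quad \|\KK_qf\|_V\le C\|f\|_V,\quad |\KK_qf-\KK_{q'}f|_V\le C\,d(q,q')\|f\|_V .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step~1: Integration by parts}. Let $W'$ be an independent copy of~$W$. If $F:\WW\to\WW^*$ is of class~$C^1$ and the norms of $F$ and~$DF$ belong to~$L^r$ for some $r>1$, then
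$$
\E\langle F(W),W\rangle=\E\langle DF(W)W',W'\rangle .
$$
This identity follows by differentiating $\E\langle F(W),W'\rangle$ along the rotations of the pair $(W,W')$, which preserve its law. Let $F_i=\sum_j(M^{-1})_{ij}D_Wy_T^j$, so that the derivative of~$y_T^j$ along $\RR F_i$ is~$\delta_{ij}$. Applying the identity to $\chi(y_T)GF_i$, where $\chi\in C^\infty(\T^2)$ and $G\in C^1(\WW)$ is square-integrable together with its derivative, we get
\begin{equation}\label{ibp}
\E\bigl(G\,\p_i\chi(y_T)\bigr)=\E\bigl(\chi(y_T)\,\DD_iG\bigr),\qquad \DD_iG=\beta_iG-\langle D_WG,\RR F_i\rangle .
\end{equation}
Here $\beta_i=\langle F_i,W\rangle-\E'\langle D_WF_i\,W',W'\rangle$, and $\E'$ is the mean over~$W'$. By Lemmas~\ref{l-tame} and~\ref{l-malliavin}, the functions $\beta_i$, $F_i$ and their derivatives up to order two are tame.

\smallskip
{\it Step~2: A conditional moment bound}. We claim that, for any tame~$Z$,
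\begin{equation}\label{cond}
\E\,\bigl|\hV(\omega_T)Z\,\chi(y_T)\bigr|\le C_ZV(\sx)\|\chi\|_{L^1}.
\end{equation}
Let $G=\exp(\eta\|\omega_T\|^2+\e\EE)$ with a small $\e>0$. The function $G^{-1}\DD_i^3G$ is tame. We apply~\eqref{ibp} three times to an exponential~$e_k$ and use H\"older's inequality as in~\eqref{moment}. This gives
$$
|\E(G\,e_k(y_T))|\le C_\e(1+|k|)^{-3}\exp\bigl((\eta e^{-\nu T}+C\e)\varPsi(\omega_0)\bigr),\qquad k\in\Z^2 .
$$
These bounds are summable in~$k$. Hence, the measure $\Gamma\mapsto\E(G\,1_\Gamma(y_T))$ has a density bounded by a constant times the last exponential. Since $\hV(\omega_T)|Z|\le C_\e e^{\e\varPsi(\omega_0)}G$, inequality~\eqref{cond} follows if~$\e$ is small.

\smallskip
{\it Step~3: Construction of the kernels}. Let $\chi_n\ge0$ be a smooth approximation of the identity on~$\T^2$ and let
$$
\KK_q^nf(\sx)=\E\bigl(f(\omega_T)\chi_n(y_T-q)\bigr).
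$$
These kernels satisfy~\eqref{Kq} uniformly in~$n$. Indeed, the first inequality is~\eqref{cond}. For the other two, we differentiate in~$\sx$ or~$q$ and remove the derivative from~$\chi_n$ by one application of~\eqref{ibp}. The resulting integrand is bounded by $\|f\|_VV(\omega_T)Z\chi_n(y_T-q)$ with a tame~$Z$, and~\eqref{cond} applies.

For fixed $\sx$ and~$f$, the functions $q\mapsto\KK^n_qf(\sx)$ are uniformly Lipschitz, and they are mollifications of the measure $\Gamma\mapsto\E(f(\omega_T)1_\Gamma(y_T))$. They therefore converge uniformly to a continuous density of that measure. The sublevel sets of~$\hV$ are compact, so that the measures $\KK_q^n(\sx,\cdot)$ are tight and integrate~$V$ uniformly. Thus, they converge weakly to measures $\KK_q(\sx,\cdot)$ with the required properties.
\end{proof}

By the Markov property, relation~\eqref{trans} holds with
\begin{equation}\label{Lpq}
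L_{pq}f(\omega)=(\PPPP_{2T}\KK_qf)(\omega,p).
\end{equation}
Conditions~(A) and~(D) are immediate consequences of \eqref{crude} and~\eqref{Kq}.

\subsection{Smoothing}
\label{s2.3}
Since $|\KK_qf|_V\le C|f|_\hV$, Condition~(B) follows from \eqref{Kq}, \eqref{Lpq}, and the next result.

\begin{proposition}\label{p-smooth}
For any $\e>0$ there is $C_\e$ such that $\|\PPPP_{2T}f\|_V\le\e\|f\|_V+C_\e|f|_V$ for all functions~$f$ on~$X$ with $\|f\|_V<\infty$.
\end{proposition}

We shall use the following lemma, whose proof is given at the end of this subsection.

\begin{lemma}\label{l-dense}
For any $\sx\in X$ and almost every~$W$, the vectors $D_WS(\sx,W)h$, where~$h$ is a control, are dense in $H^6\times\R^2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p-smooth}]
{\it Step~1: Compact sets}. We claim that, for any $\e>0$ and any compact set of pairs $(\sx,\varkappa)\in X\times(H^6\times\R^2)$, there is~$C$ such that
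\begin{equation}\label{local}
|D\PPPP_Tf(\sx)\varkappa|\le\e\|f\|_V+C|f|_V
\end{equation}
on this set. It suffices to prove this near a given pair. By Lemma~\ref{l-dense}, separability, and dominated convergence, there are controls $h_1,\dots,h_n$ and indicator functions $a_1(W),\dots,a_n(W)$ such that $h=\sum_ia_ih_i$ satisfies
\begin{equation}\label{residual}
\E\bigl(V(\omega_T)\,\|D_\sx S\,\varkappa-D_WS\,h\|\bigr)<\e .
\end{equation}
By~\eqref{moment}, this inequality survives if we replace~$a_i$ by smooth bounded cylindrical functions with bounded derivatives that are close to them in~$L^2$. It then holds, with the same~$h$, in a neighbourhood of $(\sx,\varkappa)$. Gaussian integration by parts gives
$$
D\PPPP_Tf(\sx)\varkappa=\E\bigl(Df(S)(D_\sx S\,\varkappa-D_WS\,h)\bigr)+\E\Bigl(f(S)\sum_i\bigl(a_i\hat h_i-\langle Da_i,h_i\rangle\bigr)\Bigr),
$$
where $\hat h_i$ is the Wiener integral of~$h_i$. Now~\eqref{local} follows from \eqref{residual} and~\eqref{moment}.

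\smallskip
{\it Step~2: The whole space}. By~\eqref{crude}, we have $|\PPPP_{2T}f|_V\le C|f|_V$, and $\|D\PPPP_{2T}f\|\le\e\|f\|_VV$ outside a bounded set. For~$\sx$ in that set and $\|\varkappa\|\le1$, we write
$$
D\PPPP_{2T}f(\sx)\varkappa=\E\bigl(D\PPPP_Tf(S)\,D_\sx S\,\varkappa\bigr).
$$
In view of \eqref{crude} and~\eqref{moment}, the event $\{\EE>R\}$ contributes at most $CR^{-1}\|f\|_V$, which is at most $\e\|f\|_V$ for large~$R$. On the complementary event, Lemmas~\ref{l-apriori} and~\ref{l-tame} show that $(S,D_\sx S\,\varkappa)$ lies in a fixed compact set, and we can apply~\eqref{local}. Since~$\e$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-dense}]
Almost every path~$W$ has the following two properties. First, it is continuous in~$H^\infty$, so that $\omega-W\in C^1((0,T],H^\infty)$. Second, for each rational $t\in(0,T)$, the limit points in~$H^9$ of
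$$
\delta^{-1/2}\bigl(W(t+\delta)-W(t)\bigr),\qquad\delta\downarrow0,
$$
include all real trigonometric polynomials with frequencies in~$K$. This follows from scaling and Blumenthal's zero-one law.

Suppose that a form in $H^{-6}\times\R^2$ annihilates all the vectors in question. Let $(\phi(t),b(t))$ be its composition with the propagator of the homogeneous system~\eqref{lin} from time~$t$ to time~$T$. For $g\in H^8$, we have
\begin{equation}\label{dual}
\p_t\langle\phi,g\rangle=-\langle\phi,\nu\Delta g-B(\omega,g)\rangle-b\cdot(\sU g)(y).
\end{equation}
In particular, $\phi$ is bounded in~$H^{-6}$ and Lipschitz in~$H^{-8}$; the function~$b$ is also Lipschitz. Let~$K'$ be the set of~$l$ such that $\langle\phi(t),e_l\rangle=0$ for all $t\in(0,T]$. Duhamel's formula shows that $K\subset K'$.

Let $l\in K'$. Then~\eqref{dual} gives
\begin{equation}\label{dual2}
\langle\phi,B(\omega,e_l)\rangle=b\cdot(\sU e_l)(y).
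\end{equation}
The form $a(t)=\langle\phi(t),B(\cdot,e_l)\rangle$ is Lipschitz in~$H^{-9}$. Since $\omega-W$ is of class~$C^1$, relation~\eqref{dual2} shows that $\langle a(t),W(t)\rangle$ is locally Lipschitz on~$(0,T]$. Hence,
$$
\langle a(t),W(t+\delta)-W(t)\rangle=O(\delta).
$$
By the second property of~$W$, we have $\langle a(t),e_k\rangle=0$ for $k\in K$, first for rational~$t$ and then for all~$t$. Now
$$
B(e_k,e_l)=(k\times l)\bigl(|k|^{-2}-|l|^{-2}\bigr)e_{k+l},
$$
so that Proposition~\ref{p-control}\,(i) gives $K'=\Z^2\setminus\{0\}$. Thus $\phi=0$, and then~\eqref{dual2} implies that $b=0$.
\end{proof}

\subsection{Irreducibility}
\label{s2.4}
We now verify Condition~(C). Let $f$ be a non-zero Lipschitz function on~$H^6$ such that $0\le f\le1_G$. We may assume that $G=\{f>0\}$.

\smallskip
{\it Step~1: Controllability}. We claim that, for any $\sx\in X$ and $q\in\T^2$, there is a control~$h$ such that $S(\sx,h)\in G\times\{q\}$. We divide $[0,T]$ into three equal stages and construct~$h$ starting from the last of them.

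By Proposition~\ref{p-control}\,(ii), there is a control for the third stage that steers the vorticity from~$0$ into~$G$. Let $g$ be the corresponding diffeomorphism of~$\T^2$ defined by~\eqref{ode}.

Suppose that the second stage starts at $(0,p_1)$. For $k\in K$ and any smooth function~$\alpha$ with compact support inside this stage, the vorticity $\alpha(t)\sin(k\cdot(x-p_1))$ is produced by a control, because the nonlinear term vanishes on it. It moves the particle from~$p_1$ by an arbitrarily prescribed multiple of~$k^\perp$. Using two non-collinear modes in succession, we obtain controls, depending continuously on $(p_1,z)\in\T^2\times\R^2$, that steer $(0,p_1)$ to $(0,p_1+z)$.

Let us apply the controls of these two stages, for $|z|\le10$, to the initial point $(\omega_1,p_1)$. By continuity and compactness, there is $\delta>0$ such that, for $\|\omega_1\|_6\le\delta$ and all~$p_1$,
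$$
\omega_T\in G,\qquad g^{-1}(y_T)=p_1+z+r(z),
$$
where $r$ is continuous and $|r|\le1$. We use the first stage to reach such a point $(\omega_1,p_1)$, again by Proposition~\ref{p-control}\,(ii). Choose $z_0$ with $|z_0|\le5$ and $p_1+z_0=g^{-1}(q)$. Brouwer's theorem provides a solution of the equation $z=z_0-r(z)$, and the claim follows.

\smallskip
{\it Step~2: Positivity}. We show that $\KK_qf(\sx)>0$, by a classical argument (cf.~\cite{BL-1991}). Let $h$ be the control just constructed, let $J=D_Wy_T(\sx,h)$, and let $\Pi=\RR J^*(J\RR J^*)^{-1}J$, which is well defined by Lemma~\ref{l-malliavin}. This is a projection of rank two, the Gaussian vector $\Pi W$ is non-degenerate in its range, and it is independent of $W''=W-\Pi W$.

By the inverse function theorem, there are neighbourhoods $O'$ of~$\Pi h$ and $O''$ of $h-\Pi h$ with the following property. For $W''\in O''$, the map $\Pi W\mapsto y_T$ is a diffeomorphism of~$O'$, with uniformly bounded Jacobian, onto a set containing a fixed disc about~$q$; moreover, $f(\omega_T)\ge c$ on $O'\times O''$. The event $\{W''\in O''\}$ has positive probability, because $h\in\HH$ lies in the support of the law of~$W$. Thus, the measure $\Gamma\mapsto\E(f(\omega_T)1_\Gamma(y_T))$ dominates a positive multiple of the Lebesgue measure near~$q$. Its continuous density $\KK_qf(\sx)$ is therefore positive.

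\smallskip
{\it Step~3: Uniformity}. By~\eqref{crude}, for initial vorticities in a ball, the point $(\omega(2T),y(2T))$ belongs to a fixed compact subset of~$X$ with probability at least~$1/2$. The function $\KK_qf(\sx)$ is positive and continuous in $(\sx,q)$, so it is bounded below on this subset, uniformly in~$q$. Condition~(C) now follows from~\eqref{Lpq}. This completes the proof of Theorems~A and~B.

\subsection{Positivity of the entropy production}
\label{s2.5}
In this subsection, we prove Theorem~C.

\smallskip
{\it Step~1: The frame of the particle}. In the stationary regime, consider the stream function seen from the particle, $\psi(t,x)=(\Delta^{-1}\omega)(t,x+y(t))$. Since $y$ is of class~$C^1$,
$$
\dd\psi=\bigl(\nu\Delta\psi-\Delta^{-1}(\nabla^\perp\psi\cdot\nabla\Delta\psi)+\nabla^\perp\psi(t,0)\cdot\nabla\psi\bigr)\dd t+\dd\zeta(t,\cdot+y(t)).
$$
The covariance of~$\zeta$ is invariant under translations, so that the last term is the differential of a Wiener process with the same covariance. Thus, $\psi$ is a stationary solution of~\eqref{quad}, in which $\Lambda=-\nu\Delta$ and
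\begin{equation}\label{Q}
Q(e_k,e_l)=(k\times l)\bigl(\beta_{kl}\,e_{k+l}+e_k-e_l\bigr),\qquad\beta_{kl}=\frac{|l|^2-|k|^2}{|k+l|^2}.
\end{equation}
Here and below, the terms with $k\times l=0$ are omitted. A linear form~$\ell$ is determined by its symbol $\ell_k=\ell(e_k)$, and $\sC\ell=\sum_kc_k\ell_{-k}e_k$. Hypotheses~\eqref{quadhyp} are satisfied: the moments are finite by Proposition~\ref{p-moments}, and $\E\,\psi(t)=0$ because $y(t)$ is uniformly distributed and independent of~$\omega(t)$.

The terms $e_k-e_l$ in~\eqref{Q} do not contribute to~$\TT$, since $\sum_kc_k|k|^2\ell_k\ell_{-k}\,k=0$. Therefore,
\begin{equation}\label{T}
\TT(\ell)=\nu\sum_{k,l}c_kc_l\,(k\times l)\bigl(|l|^2-|k|^2\bigr)\,\ell_{-k}\ell_{-l}\ell_{k+l}.
\end{equation}

For $a\in\R^2$, let $v_a(\psi)=a\cdot\nabla\psi(0)$; the symbol of this form is $i\,a\cdot k$. We write $v_1,v_2$ for the forms corresponding to the coordinate vectors, so that $\dot y=(-v_2(\psi),v_1(\psi))$.

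Suppose that the force is not irreversible. Then, for some $\nu>0$, we have $\ep(\tau_j)=0$ along a sequence $\tau_j\to0$. By Theorem~\ref{t-ft}\,(ii), the sequences $\{y(n\tau_j)\}_n$ are reversible. By continuity, $y(t)$ and $y(t_0-t)$ have the same law on any interval~$[0,t_0]$. Differentiating in~$t$, we see that Theorem~\ref{t-obstruction} applies to $(v_1,v_2)$. Hence, $\TT$ vanishes on~$\OO$. We shall show that this is impossible in the cases listed in Theorem~C.

\smallskip
{\it Step~2: The cubic form}. Let $m=-\frac12\{v_1,v_2\}\in\OO$. By~\eqref{Q}, the symbol of $\{v_1,v_2\}$ at~$l$ is $\sum_jc_j(j\times l)^2(\beta_{jl}-1)$, whence
\begin{equation}\label{m}
m_l=\sum_jc_j\,(j\times l)^2\,\frac{j\cdot(j+l)}{|j+l|^2}=m_{-l}.
\end{equation}
We compute the coefficient of~$s$ in $\nu^{-1}\TT(v_a+sm)$. The terms containing $(a\cdot k)^2m_l$ are odd in~$k$ and cancel out, and so do the symmetric ones. What remains is
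\begin{equation}\label{theta}
\Theta_a(c)=\sum_{k,l}c_kc_l\,(k\times l)\bigl(|l|^2-|k|^2\bigr)(a\cdot k)(a\cdot l)\,(m_k+m_l-m_{k+l}).
\end{equation}
This is a cubic form in the amplitudes, with values in the quadratic forms in~$a$. We have proved that the force is irreversible whenever $\Theta_a(c)\ne0$ for some~$a$.

\smallskip
{\it Step~3: Proof of {\rm(i)} and~{\rm(ii)}}. Let us evaluate~\eqref{theta} on amplitudes supported by $\{\pm k,\pm l\}$, where $k\times l\ne0$ and $|k|\ne|l|$. Identifying $\R^2$ with~$\mathbb C$, we can write~\eqref{m} as
$$
m_n=2\sum_{j\in\{k,l\}}c_j\,(j\times n)^2\Re\frac{j^2}{j^2-n^2}.
$$
In view of the identity
$$
\frac2{1-z^2}-\frac1{1-(1+z)^2}-\frac1{1-(1-z)^2}=\frac6{(z^2-1)(z^2-4)},
$$
we have
$$
2m_k+2m_l-m_{k+l}-m_{k-l}=12(k\times l)^2\bigl(c_kR(l/k)+c_lR(k/l)\bigr),
$$
where $R(z)=\Re\bigl((z^4-5z^2+4)^{-1}\bigr)$. Summing the eight non-zero terms of~\eqref{theta}, we obtain
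\begin{equation}\label{theta4}
\Theta_a(c)=48\,c_kc_l(k\times l)^3\bigl(|l|^2-|k|^2\bigr)(a\cdot k)(a\cdot l)\bigl(c_kR(l/k)+c_lR(k/l)\bigr).
\end{equation}
For $k=1$ and $l=1+i$, we have $R(l/k)=0$ and $R(k/l)=12/65$. This proves~(i).

Any set~$K$ satisfying~(H) contains a pair $k,l$ as above. If $R(l/k)=R(k/l)=0$ and $(l/k)^2=re^{i\alpha}$, then
$$
r^2\cos2\alpha-5r\cos\alpha+4=0,\qquad\cos2\alpha-5r\cos\alpha+4r^2=0 .
$$
Subtracting, we get $(r^2-1)(\cos2\alpha-4)=0$, which contradicts $|k|\ne|l|$. Thus, the restriction~\eqref{theta4} of the form~\eqref{theta} is not identically zero, and~(ii) is proved.

\smallskip
{\it Step~4: Proof of~{\rm(iii)}}. The form~\eqref{theta} vanishes for isotropic forces, and we need one more bracket, $m'=\{v_1,m\}\in\OO$. By homogeneity, we may assume that $c_k=1$ for $|k|=1$ and $c_l=s$ for $|l|^2=2$. Then
$$
\TT(\ell)=2\nu s\sum_{|k|=1,\ |l|^2=2}(k\times l)\,\ell_{-k}\ell_{-l}\ell_{k+l}.
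$$
Let $P(s)$ be the coefficient of $t_1t_2t_3$ in the last sum for $\ell=t_1v_1+t_2m+t_3m'$. It is a polynomial of degree at most three, and it suffices to show that $P(0)\ne0$.

Let $s=0$. The symbol of~$m$ is invariant under the symmetries of the square, and
$$
m_{(1,0)}=1,\quad m_{(1,1)}=m_{(2,1)}=\tfrac45,\quad m_{(2,0)}=\tfrac85,\quad m_{(2,2)}=\tfrac{16}{65},\quad m_{(3,1)}=\tfrac{1348}{1105}.
$$
By \eqref{bracket} and~\eqref{Q}, the symbol of~$m'$ is $-iN_l$, where
$$
N_l=\sum_{|k|=1}(k\times l)\bigl(k_1(\beta_{kl}m_{k+l}+1-m_l)+\beta_{kl}(k_1+l_1)+k_1-l_1\bigr).
$$
This function is even in~$l_1$ and odd in~$l_2$, and
$$
N_{(1,1)}=\tfrac{119}{25},\qquad N_{(2,1)}=\tfrac25m_{(3,1)}+\tfrac{26}5,\qquad N_{(1,2)}=m_{(2,2)}+\tfrac{58}5 .
$$
By reflection symmetry, the four values of~$l$ contribute equally to~$P(0)$. For $l=(1,1)$, the terms with $k=(-1,0)$ and $k=(0,-1)$ cancel each other. The term with $k=(1,0)$ equals $-\frac95N_{(2,1)}-\frac65N_{(1,1)}$, and that with $k=(0,1)$ equals $N_{(1,2)}+N_{(1,1)}$. Hence,
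$$
P(0)=\tfrac45\bigl(5N_{(1,2)}-9N_{(2,1)}-N_{(1,1)}\bigr)=\tfrac45\cdot\tfrac{18117}{5525}\ne0 .
$$
The proof of Theorem~C is complete.

\section{Loss of memory and Gibbs property}
\label{s3}

\subsection{Proof of Theorem~\ref{t-memory}}
The constants in this proof may depend on~$R$, but not on~$n$, the sequence~$\{L_j\}$, or the initial measures. We denote by~$D$ the open unit ball of~$E$. We shall repeatedly use the following consequence of~(C) and Chebyshev's inequality: for any probability measure~$\lambda$ and any non-empty open set~$G$,
\begin{equation}\label{minor}
\lambda(V)\le R'\quad\Longrightarrow\quad(\lambda L_{pq})(G)\ge c(R',G)>0 .
\end{equation}

{\it Step~1: Tightness of the conditional laws}. We claim that
\begin{equation}\label{tight}
\lambda_n(\hV)\le C\quad\mbox{for all $n\ge1$}.
\end{equation}
Let $\tilde\lambda_n=\lambda L_1\cdots L_n$. By~(C), there is $\kappa>0$ such that $\tilde\lambda_{n+1}(D)\ge\kappa\tilde\lambda_n(D)$. Since $V\le\e\hV+C_\e$ for any $\e>0$, Condition~(A) gives
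$$
\tilde\lambda_{n+1}(\hV)\le\tfrac\kappa4\tilde\lambda_n(\hV)+C_0\tilde\lambda_n(1).
$$
Let us call $n\ge1$ {\it good\/} if $\lambda_n(\hV)\le R_0$. Here $R_0\ge4C_0/\kappa$ is so large that $n=1$ is good, which is possible by~(A) and~\eqref{minor}. If $n$ is not good, then $\tilde\lambda_{n+1}(\hV)\le\frac\kappa2\tilde\lambda_n(\hV)$. If $j$ is good, then~\eqref{minor} and~(A) give
$$
\tilde\lambda_{j+1}(D)\ge c\,\tilde\lambda_j(1)\ge c'\tilde\lambda_{j+1}(\hV).
$$
Now let $n\ge2$ and let $j$ be the last good index less than~$n$. Then
$$
\tilde\lambda_n(\hV)\le(\kappa/2)^{n-j-1}\tilde\lambda_{j+1}(\hV),\qquad
\tilde\lambda_n(1)\ge\kappa^{n-j-1}\tilde\lambda_{j+1}(D).
$$
Dividing, we obtain~\eqref{tight}. Combining it with~(A) and~\eqref{minor}, we see that the numbers $z_j=Z_j(\lambda)/Z_{j-1}(\lambda)=\lambda_{j-1}(L_j1)$ and the measures~$\lambda_j$ satisfy
\begin{equation}\label{zj}
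C^{-1}\le z_j\le C,\qquad\lambda_j(G)\ge c(G)>0\qquad\mbox{for $j\ge1$}.
\end{equation}
This proves the first half of~\eqref{harnack}.

\smallskip
{\it Step~2: Lower bounds for positive functions}. For any $\delta>0$ there is $c_\delta>0$ such that, if $f\ge0$, $\|f\|_V\le1$, and $|f|_\hV>\delta$, then
\begin{equation}\label{bump}
\lambda_j(f)\ge c_\delta,\qquad L_jf\ge c_\delta1_D\qquad\mbox{for $j\ge1$}.
\end{equation}
Indeed, $f(w)>\delta\hV(w)\ge\delta$ at some point~$w$, and $\|w\|_{E_1}\le\delta^{-1}$ because $f\le V$. Thus, $w$ lies in a fixed compact set, near which the Lipschitz constant of~$f$ is bounded. It follows that $f\ge\delta/2$ on one of finitely many open balls that depend only on~$\delta$. Now~\eqref{bump} follows from \eqref{zj} and~(C).

Applying~\eqref{bump} to $|f|/\|f\|_V$, we see that $|f|_\hV\le\delta\|f\|_V+c_\delta^{-1}\lambda_j(|f|)$ for any~$f$. In view of~(B) and~\eqref{zj}, there is $C_1$ such that
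\begin{equation}\label{DF}
\|z_j^{-1}L_jf\|_V\le\tfrac14\|f\|_V+C_1\lambda_j(|f|),\qquad j\ge1 .
\end{equation}

{\it Step~3: Contraction}. Given $n$ and~$f$, we define
$$
f_n=f,\qquad f_{j-1}=z_j^{-1}L_jf_j,\qquad A_j=\|f_j\|_V,\qquad I_j=\lambda_j(|f_j|).
$$
Then $\lambda_j(f_j)$ does not depend on~$j$, and
\begin{equation}\label{rec}
I_{j-1}\le I_j\le CA_j,\qquad A_{j-1}\le\tfrac14A_j+C_1I_j .
\end{equation}
In particular, $A_0\le C\|f\|_V$. We claim that
\begin{equation}\label{decay}
A_0\le Ce^{-\gamma n}\|f\|_V\quad\mbox{if $\lambda_n(f)=0$}.
\end{equation}
As in the proof of Harris' theorem in~\cite{HM-2011}, we show that a combination $I_j+\beta A_j$ contracts. Let $j\ge2$.

Suppose first that $0<A_j\le4C_1I_j$. The positive and negative parts of~$f_j$ satisfy $\lambda_j(f_j^\pm)=I_j/2\ge A_j/(8C_1)$. By~\eqref{tight}, we can apply~\eqref{bump} to $f_j^\pm/A_j$ with a fixed~$\delta$. This gives
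$$
|L_jf_j|\le L_j|f_j|-2c_\delta A_j1_D .
$$
Integrating against $\lambda_{j-1}$ and using \eqref{zj} and~\eqref{rec}, we obtain $I_{j-1}\le(1-c_1)I_j$ with a fixed $c_1\in(0,1)$. For $\beta=c_1/(2C_1)$, it follows that
\begin{equation}\label{harris}
I_{j-1}+\beta A_{j-1}\le\bigl(1-\tfrac{c_1}2\bigr)I_j+\tfrac34\beta A_j .
\end{equation}
If $A_j>4C_1I_j$, then $A_{j-1}\le A_j/2$ and $\frac{c_1}2I_j\le\frac14\beta A_j$, so that~\eqref{harris} holds again. Iterating it, we arrive at~\eqref{decay}.

\smallskip
{\it Step~4: Conclusion}. By definition, $\lambda'(f_0)=\lambda_n'(f)Z_n(\lambda')/Z_n(\lambda)$, and $|\lambda'(f_0)|\le RA_0$. Taking $f=1$, we get $Z_n(\lambda')\le CZ_n(\lambda)$, and the second half of~\eqref{harnack} follows by symmetry. Replacing $f$ by $f-\lambda_n(f)$ and using~\eqref{decay}, we obtain~\eqref{forget}. \qed

\subsection{Proof of Theorem~\ref{t-gibbs}}
By~\eqref{harnack}, we have $C^{-n}\le\rho_n\le C^n$. Setting $\rho_0=\rho_1=1$, we define, for $n\ge2$,
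$$
\varPhi_n(y_1,\dots,y_n)=\log\frac{\rho_n(y_1,\dots,y_n)}{\rho_{n-1}(y_1,\dots,y_{n-1})}-\log\frac{\rho_{n-1}(y_2,\dots,y_n)}{\rho_{n-2}(y_2,\dots,y_{n-1})}.
$$
The identity in~\eqref{gibbs} follows by induction on~$n$. For $n\ge3$, we apply Theorem~\ref{t-memory} with
$$
L_j=L_{y_{j+1}y_{j+2}},\qquad\lambda=\mu,\qquad\lambda'=\frac{\mu L_{y_1y_2}}{\rho_2(y_1,y_2)},\qquad f=L_{y_{n-1}y_n}1 .
$$
The quantities $\lambda'(V)$ and~$\|f\|_V$ are bounded uniformly in~$\by$. The two fractions in the definition of~$\varPhi_n$ are equal to $\lambda'_{n-3}(f)$ and $\lambda_{n-3}(f)$. They are bounded below by~\eqref{harnack}, and their difference is estimated by~\eqref{forget}. Hence, $\|\varPhi_n\|_\infty\le Ce^{-\gamma n}$.

By~(A) and~(B), the operators~$L_{pq}$ are uniformly bounded in both norms $|\cdot|_V$ and~$\|\cdot\|_V$. Changing the factors in~\eqref{rho} one at a time and using~(D), we see that the Lipschitz constants of~$\rho_n$, and therefore of~$\varPhi_n$, grow at most exponentially.

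Finally, the density of $(y_1,\dots,y_n)$ under $\bP_{w,p}$ is obtained by replacing~$\mu$ in~\eqref{rho} with $L_{py_1}(w,\cdot)$. By~(A) and~(C), this measure has mass bounded below and integral of~$V$ bounded above, uniformly in~$y_1$. The last assertion of the theorem thus follows from~\eqref{harnack}. \qed

\section{Fluctuation theorem and time reversal}
\label{s4}

\subsection{Proof of Theorem~\ref{t-ft}}
Once the Gibbs property is known, the argument follows the usual lines (cf.~\cite{maes-1999,CJPS-2026}). By the last assertion of Theorem~\ref{t-gibbs}, it suffices to consider the measure~$\bP$.

\smallskip
{\it Step~1: Reduction to ergodic sums}. If two points of~$\bY$ are at a distance~$\delta$, then the values of~$\varPhi_n$ on their first~$n$ coordinates, taken in either order, differ by at most $\min(Ce^{-\gamma n},C^n\delta)$. Summing over~$n$, we see that $\varphi$ and~$\sigma$ are H\"older continuous. Since $\sum_nn\|\varPhi_n\|_\infty<\infty$, relation~\eqref{gibbs} implies that
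\begin{equation}\label{birk}
|\log\rho_n-n\,\bpi_n(\varphi)|\le C,\qquad|\sigma_n-n\,\bpi_n(\sigma)|\le C ,
\end{equation}
uniformly in $n$ and~$\by$.

\smallskip
{\it Step~2: Level-$3$ LDP}. Let $\bmm$ and~$\bh$ be as in Proposition~\ref{p-thermo}. By~\eqref{birk} and Varadhan's lemma, the laws of~$\bpi_n$ under the probability measures $\rho_n(y_1,\dots,y_n)\bmm(\dd\by)$ satisfy the LDP with the rate function
$$
\bI(\bQ)=\bh(\bQ)-\bQ(\varphi).
$$
The first $n$ coordinates have the same law under these measures and under~$\bP$. A change of the other coordinates moves~$\bpi_n$ by $O(1/n)$ in the Kantorovich metric. Hence, the same LDP holds under~$\bP$. For an invariant measure~$\bQ$, we have
$$
\bh(\widehat\bQ)=\bh(\bQ),\qquad\widehat\bQ(\varphi)=\bQ(\varphi)-\bQ(\sigma),\qquad\widehat\bQ(\sigma)=-\bQ(\sigma),
$$
and~\eqref{fr3} follows.

\smallskip
{\it Step~3: Law of large numbers}. By~\eqref{gibbs}, we have $\bP(\Gamma\cap\vartheta^{-n}\Gamma')\ge c\,\bP(\Gamma)\bP(\Gamma')$ whenever~$\Gamma$ depends on the first~$n$ coordinates. If $\Gamma'$ is shift-invariant, then $\bP(\Gamma\cap\Gamma')\ge c\,\bP(\Gamma)\bP(\Gamma')$ for all Borel sets~$\Gamma$, and in particular for the complement of~$\Gamma'$. Thus, $\bP$ is ergodic, and the same argument applies to~$\widehat\bP$. The convergence in~(ii) follows from~\eqref{birk} and Birkhoff's theorem. Moreover, the marginals on the first~$n$ coordinates satisfy
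$$
0\le\Ent(\bP_n\,|\,\widehat\bP_n)=\bP(\sigma_n)=n\ep+O(1).
$$
Hence, $\ep\ge0$. If $\ep=0$, then these entropies are bounded, so that $\bP\ll\widehat\bP$, and ergodicity gives $\bP=\widehat\bP$. The converse is obvious.

\smallskip
{\it Step~4: LDP for the entropy production}. The LDP for $n^{-1}\sigma_n$ follows from~\eqref{birk} and the contraction principle. The rate function~$I$ is convex because~$\bh$ is, and the change of variable $\bQ\mapsto\widehat\bQ$ together with~\eqref{fr3} gives~\eqref{gc}. By~\eqref{birk}, $e(\alpha)$ is the pressure of the H\"older potential $\varphi-\alpha\sigma$, so that it is real-analytic by Proposition~\ref{p-thermo}. Reversing the order of the integration variables, we see that $\bP(e^{-\alpha\sigma_n})=\bP(e^{-(1-\alpha)\sigma_n})$. Finally, $I(\ep)=0$ by Step~3. If $I(r)=0$, then $e(\alpha)\ge-\alpha r$ for all~$\alpha$ by Varadhan's lemma, whence $r=-e'(0)$. Thus, the zero of~$I$ is unique. \qed

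\subsection{Proof of Theorem~\ref{t-obstruction}}
By a {\it polynomial\/} we mean a finite sum of functions $F(\psi,\dots,\psi)$, where~$F$ is a multilinear form bounded on some~$H^n$. Let $b(\psi)=-\Lambda\psi+\frac12Q(\psi,\psi)$, and let~$\p_Y$ denote the derivative along a vector field~$Y$. The generator
$$
\GG f=\tfrac12\mathop{\rm Tr}(\sC D^2f)+\p_bf
$$
maps polynomials to polynomials. We identify a polynomial with the operator of multiplication by it. For an operator~$A$ on polynomials, we put $\langle A\rangle=\E(A1)(\psi(0))$.

\smallskip
{\it Step~1: Reversal of words}. Consider the free associative algebra on the letters $\GG,v_1,\dots,v_d$. Let $\dagger$ be the linear map that reverses each word and multiplies it by~$-1$ for each letter~$v_i$ in it. We claim that
\begin{equation}\label{dagger}
\langle A^\dagger\rangle=\langle A\rangle .
\end{equation}
If a word begins or ends with~$\GG$, then both sides vanish, because $\GG1=0$ and $\E(\GG f)(\psi(0))=0$.

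To deal with the other words, note that It\^o's formula and~\eqref{quadhyp} give, for any polynomial~$f$ and any~$J$,
$$
\E\bigl(f(\psi(s+t))\,\big|\,\mathcal F_s\bigr)=\sum_{j=0}^J\frac{t^j}{j!}(\GG^jf)(\psi(s))+O(t^{J+1})
$$
in every space $L^r$, $r<\infty$; here $\mathcal F_s$ is the underlying filtration. Let $\ell_0,\dots,\ell_n$ be taken from $\{v_1,\dots,v_d\}$ and let $t_1,\dots,t_n\ge0$. Conditioning successively and using H\"older's inequality, we obtain the asymptotic expansion at $t=0$
$$
\E\prod_{i=0}^n\ell_i\bigl(\psi(t_1+\dots+t_i)\bigr)\sim\sum_{j_1,\dots,j_n\ge0}\frac{t_1^{j_1}\cdots t_n^{j_n}}{j_1!\cdots j_n!}\,\bigl\langle\ell_0\GG^{j_1}\ell_1\cdots\GG^{j_n}\ell_n\bigr\rangle .
$$
By hypothesis, the left-hand side is multiplied by $(-1)^{n+1}$ when we reverse the order of the forms~$\ell_i$ and of the times~$t_i$. Comparing the coefficients, we get~\eqref{dagger}.

Let us call an operator {\it even\/} (respectively, {\it odd\/}) if it is represented by an element~$A$ of the free algebra with $A^\dagger=A$ (respectively, $A^\dagger=-A$). By~\eqref{dagger}, $\langle A\rangle=0$ for every odd operator. Since $[A,A']^\dagger=-[A^\dagger,A'^\dagger]$, the commutator of two operators of the same parity is odd, and that of two operators of different parities is even.

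\smallskip
{\it Step~2: The elements of~$\OO$ are odd}. The generator is even, and the forms~$v_i$ are odd. For a linear form~$\ell$, let
$$
D_\ell=[\GG,\ell]=\p_{\sC\ell}+\ell(b).
$$
If $\ell$ and~$\ell'$ are odd, then $D_\ell$ and~$D_{\ell'}$ are even, and the operator
$$
[D_\ell,D_{\ell'}]=\p_{\sC\ell}\,\ell'(b)-\p_{\sC\ell'}\,\ell(b)=\{\ell,\ell'\}
$$
is odd. In the last equality, the constant terms cancel because $\ell'\Lambda\sC\ell=\ell\Lambda\sC\ell'$ by~\eqref{quadhyp}. Thus, all the elements of~$\OO$ are odd.

\smallskip
{\it Step~3: A triple commutator}. Let $\ell\in\OO$, $g=\sC\ell$, $a=\ell(b)$, and $D=D_\ell=\p_g+a$. Since $[\GG,a]=\p_{\sC\,\dd a}+(\GG a)$, we have
$$
[D,\GG]=\p_Y-(\GG a),\qquad Y=\p_gb-\sC\,\dd a=Q(g,\psi)-\sC\bigl(\ell Q(\psi,\cdot)\bigr).
$$
The constant terms in~$Y$ have again cancelled by~\eqref{quadhyp}, so that $Y$ is a linear vector field. Two further commutations give
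\begin{align*}
[D,[D,\GG]]&=\p_{Y(g)}-(\p_g\GG a)-(\p_Ya),\\
[D,[D,[D,\GG]]]&=-(\p_g^2\GG a)-(\p_g\p_Ya)-(\p_{Y(g)}a).
\end{align*}
The polynomials $a$ and~$\p_Ya$ have degree at most two, and $\GG a$ has degree at most three. Hence, the last operator is multiplication by an affine function. It is odd and $\E\,\psi=0$, so that the value of this function at $\psi=0$ must vanish.

Let us compute that value. The quadratic part of $\GG a$ is $-\frac12\ell\Lambda Q(\psi,\psi)-\ell Q(\psi,\Lambda\psi)$, and the linear part of~$a$ is~$-\ell\Lambda$. Therefore, at $\psi=0$,
\begin{align*}
-\p_g^2\GG a&=\ell\Lambda Q(g,g)+2\ell Q(g,\Lambda g),\\
-\p_g\p_Ya=-\p_{Y(g)}a&=\ell\Lambda Y(g)=\ell\Lambda Q(g,g)-\ell Q(g,\Lambda g).
\end{align*}
The sum of the three terms is $3\ell\Lambda Q(g,g)=3\TT(\ell)$. Thus, $\TT(\ell)=0$. \qed

\section{Appendix}
\label{s5}

\subsection{Pathwise estimates}
\label{s5.1}
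The function $\tilde\omega=\omega-W$ solves the equation $\p_t\tilde\omega=\nu\Delta\omega-\mathop{\rm div}(u\omega)$. Its well-posedness in~$H^6$, parabolic regularity, and the smoothness of the map $(\omega_0,W)\mapsto\omega\in C([0,T],H^6)$ are standard; see Chapter~2 in~\cite{KS-book}. Since $u\in C([0,T],H^7)$ and $H^7\subset C^5$, the solution of~\eqref{ode} is a $C^5$ function of $(\sx,W)$. It remains to prove the bounds.

\begin{proof}[Proof of Lemma~\ref{l-apriori}]
We have $\sup_t\|W(t)\|_9\le C\EE^{1/2}$ and
$$
\tfrac12\p_t\|\tilde\omega\|^2+\nu\|\tilde\omega\|_1^2=(\nu\Delta W-u\cdot\nabla W,\tilde\omega).
$$
The time integral of the right-hand side is at most $C\EE^{3/2}$, so that $\|\tilde\omega\|+\|\omega\|\le C\EE$. For $n=6,7$ and $\kappa=\frac{2n+1}{2n+2}<1$, the product and interpolation inequalities give
$$
\|u\omega\|_n\le C\bigl(\|\omega\|_{1/2}\|\omega\|_n+\|\omega\|_{n-1}\|\omega\|_{3/2}\bigr)\le C\|\omega\|_{n+1}^\kappa\|\omega\|^{2-\kappa}.
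$$
By Young's inequality, there is~$N'$ such that
$$
\p_t\|\tilde\omega\|_n^2+\nu\|\tilde\omega\|_{n+1}^2\le C\EE^{N'} .
$$
For $n=6$, this implies the first bound of the lemma. For $n=7$, interpolation shows that $F=\|\tilde\omega\|_7^2$ satisfies $F'+c\,\EE^{-2/7}F^{8/7}\le C\EE^{N'}$ for $t>0$. Any solution of this inequality is bounded for $t\ge T/2$ by a constant times a power of~$\EE$, whatever its initial value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-tame}]
Consider the equation $\p_t\xi=\nu\Delta\xi-B(\omega,\xi)+f$. Since
$$
|(B(\omega,\xi),\xi)|=|(\sU\xi\cdot\nabla\omega,\xi)|\le C\|\omega\|_1\|\xi\|_1^{1/2}\|\xi\|^{3/2},
$$
the Gronwall factor for~$\|\xi\|$ is at most $\exp(C\int_0^T\|\omega\|_1^{4/3}\dd t)\le\exp(C\EE^{2/3})$, which is tame. For $n=6,7$, the bound on~$B$ and interpolation give
\begin{equation}\label{xin}
\p_t\|\xi\|_n^2+\nu\|\xi\|_{n+1}^2\le C\|\omega\|_n^{2n+2}\|\xi\|^2+C\|f\|_{n-1}^2 .
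\end{equation}
Hence, there is a tame function~$Z$ such that
$$
\sup_t\|\xi\|_6^2+\int_0^T\|\xi\|_7^2\,\dd t\le Z\Bigl(\|\xi(0)\|_6^2+\sup_t\|f\|_5^2\Bigr).
$$
The derivatives of~$\tilde\omega$ with respect to $(\omega_0,W)$ solve equations of this type. For the first derivative, $f=\nu\Delta h-B(\omega,h)$, where $h$ is the variation of~$W$. For the higher ones, $f$ is a sum of values of~$B$ on derivatives of~$\omega$ of lower orders. By induction, all the derivatives of $\omega\in C([0,T],H^6)$ are tame, and so are those of~$\EE$.

If $f=0$ and $\|\xi(0)\|_6\le1$, then $\|\xi(t_1)\|_7^2\le2Z/T$ at some time $t_1\in[T/2,T]$. Integrating~\eqref{xin} with $n=7$ over $[t_1,T]$ and using Lemma~\ref{l-apriori}, we obtain the last assertion of the lemma.

The derivatives of~$y$ of orders at most five solve linear ODEs with the matrix $\nabla u(t,y)$. Their right-hand sides are polynomially bounded in terms of the derivatives of~$y$ of lower orders and the $C^5$ norms of~$u$ and of its variations. It thus suffices to check that $\exp\int_0^T\|\nabla u\|_\infty\dd t$ is tame. For any $\delta\in(0,1)$, we have $\|\nabla u\|_\infty\le C_\delta\|\omega\|_1^{1-\delta}\|\omega\|_6^\delta$. By Lemma~\ref{l-apriori},
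$$
\int_0^T\|\nabla u\|_\infty\,\dd t\le C_\delta\bigl(\EE+\varPsi(\omega_0)\bigr)^{1/2+2N\delta},
$$
and the exponent is less than one for $\delta<1/(4N)$.
\end{proof}

\subsection{Moments and controllability}
\label{s5.2}
The following estimates can be found in Sections~2.4 and~2.5 of~\cite{KS-book} and in Section~4 of~\cite{HM-2006}.

\begin{proposition}\label{p-moments}
Let the amplitudes~$c_k$ decay faster than any power. Then there are $\eta_0,C>0$ such that, for $0<\eta\le\eta_0$, the solutions of~\eqref{ns} satisfy
$$
\E\,e^{\eta\|\omega(T)\|^2}\le C\exp\bigl(\eta e^{-\nu T}\|\omega_0\|^2\bigr),\qquad
\E\exp\Bigl(\eta\int_0^T\|\omega\|_1^2\,\dd t\Bigr)\le Ce^{C\eta\|\omega_0\|^2}.
$$
Stationary measures exist, and all Sobolev norms have finite moments of all orders with respect to them.
\end{proposition}

Any set~$K$ satisfying~(H) contains a finite symmetric subset that generates~$\Z^2$ and has two vectors of different lengths. Applying the results of~\cite[Section~4]{HM-2006} and~\cite{AS-2006} to this subset, we obtain assertions~(i) and~(ii) below, respectively.

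\begin{proposition}\label{p-control}
Let {\rm(H)} hold.
\begin{itemize}
\item[\rm(i)] Let $K\subset K'\subset\Z^2\setminus\{0\}$, and suppose that $k+l\in K'$ whenever $k\in K$, $l\in K'$, $k\times l\ne0$, and $|k|\ne|l|$. Then $K'=\Z^2\setminus\{0\}$.
\item[\rm(ii)] For any $t>0$, any $\omega_0\in H^6$, and any non-empty open set $G\subset H^6$, there is a control~$h$ such that the solution of~\eqref{ns} with $\Delta\zeta$ replaced by~$h$ satisfies $\omega(t)\in G$.
\end{itemize}
\end{proposition}

In~\cite{AS-2006}, approximate controllability is stated in the $L^2$~norm. To obtain~(ii), take a smooth $\omega'\in G$ and a small $\delta>0$ such that the unforced solution issued from~$\omega'$ is in~$G$ at time~$\delta$. The time-$\delta$ map of the unforced equation is continuous from~$H^{-1}$ to~$H^6$. It therefore suffices to come close to~$\omega'$ in the weaker norm at time $t-\delta$ and then to switch the force off.

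\subsection{Thermodynamic formalism for a compact alphabet}
\label{s5.3}
Let $Y$ and~$\bY$ be as in Section~\ref{s1}, and let~$\bmm$ be the product of the measures~$\dd y$. Assertion~(i) below is due to Donsker and Varadhan~\cite{DV-1983}; see also~\cite[Section~6.5]{DZ-book}. For~(ii), see Sections~2 and~5 of~\cite{CS-2016}.

\begin{proposition}\label{p-thermo}
{\rm(i)} Under~$\bmm$, the empirical measures~$\bpi_n$ satisfy the LDP with a good convex rate function~$\bh$. It is infinite on non-invariant measures and equals $\lim_nn^{-1}\Ent(\bQ_n\,|\,\bmm_n)$ on invariant ones, where the subscript denotes the marginal on the first~$n$ coordinates.

{\rm(ii)} The pressure $f\mapsto\lim_nn^{-1}\log\bmm\bigl(e^{n\bpi_n(f)}\bigr)$ is a real-analytic function on each space of H\"older continuous functions on~$\bY$.
\end{proposition}

\end{document}
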